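\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N_\Sigma}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\title[Inverse Kirchhoff plate equations with local data]{Inverse problems for nonlinear Kirchhoff plate equations with local data and a single measurement}
\author{Claude}
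\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a semilinear term $g(x,t,u)$ and of the initial data in the Kirchhoff plate equation in dimension $n\ge2$. Fu, Liu, Yu and Zheng recently proved uniqueness from infinitely many measurements on the whole boundary, for analytic $g$ that is known on a long initial time interval. We show that measurements on an arbitrary open part of the boundary, over an arbitrarily short interval $(0,T)$, determine a $C^1$ nonlinearity on all of $\Omega\times(0,T)\times\R$ up to the natural gauge. In particular, they determine a time-dependent potential everywhere. If $g$ is continuous in time, then the response to one universal boundary input is enough. For a large class of odd nonlinearities the gauge is trivial, so that this one local measurement determines both $g$ and the initial data. For general $g$ with $g(x,t,0)$ known, both are determined under the multiplier condition, in a time that is optimal for balls. The proofs use solutions generated by the elliptic factor of the plate operator, together with a density theorem for their products.
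\end{abstract}

\maketitle

\section{Introduction}

The Kirchhoff model describes small transverse vibrations of a thin elastic plate. It differs from the Euler--Bernoulli model by keeping the rotational inertia of the cross-sections. In control theory and in inverse problems it is usually handled like a wave equation, with a finite speed of propagation and a corresponding waiting time \cite{LT,ZZ,FLYZ}. The equation also has solutions that respond to a boundary input instantly, throughout the plate. In this paper we use these solutions to recover unknown parameters.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary $\Gamma$ and outward unit normal $\nu$. We write $A_T=A\times(0,T)$, fix $\gamma>0$, and consider
\begin{equation}\label{eq:main}
\begin{cases}
\cL u:=(I-\gamma\Delta)\partial_t^2u+\Delta^2u=g(x,t,u)&\text{in }\Omega_T,\\
u=f,\quad \Delta u=\gamma^{-1}f&\text{on }\Gamma_T,\\
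(u,\partial_tu)(0)=\eta&\text{in }\Omega.
\end{cases}
\end{equation}
Functions take values in $\K=\R$ or $\K=\mathbb C$. The unknowns are $g$ and $\eta$. Of all hinged boundary data $(u,\Delta u)|_{\Gamma_T}$, we only use those of the form $(f,\gamma^{-1}f)$. The reason is the identity
\begin{equation}\label{eq:factor}
\cL=PW+\gamma^{-2},\qquad P:=I-\gamma\Delta,\qquad W:=\partial_t^2-\gamma^{-1}\Delta-\gamma^{-2}.
\end{equation}
Let $\cE h$ be the solution of $Pa=0$ in $\Omega$ with $a|_\Gamma=h$. If $\cE$ is applied to $f$ at each time, then $\cE f$ satisfies both boundary conditions in \eqref{eq:main}, and $PW\cE f=WP\cE f=0$, however $f$ depends on $t$.

\subsection{Formulation of the inverse problems}
Set
\begin{gather*}
\cH_1=\{v\in H^3(\Omega):v|_\Gamma=\Delta v|_\Gamma=0\},\qquad \cH_2=H^2(\Omega)\cap H_0^1(\Omega),\qquad \cH=\cH_1\times\cH_2,\\
E_T=C([0,T];\cH_1)\cap C^1([0,T];\cH_2).
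\end{gather*}
An \emph{input} is a function $f$ that belongs to $L^2(0,T;C^k(\Gamma))$ for every $k$.

\begin{definition}
A function $u$ is a \emph{solution} of \eqref{eq:main} if $v=u-\cE f$ belongs to $E_T$, $(v,\partial_tv)(0)=\eta$, $g(\cdot,\cdot,u)\in L^2(\Omega_T)$, and $\cL u=g(x,t,u)$ in the sense of distributions.
\end{definition}

For $f\in C_c^\infty(\Gamma_T)$ this is the usual notion. For a general input we have $Pu=Pv$, so the initial condition prescribes $Pu$ and $\partial_tPu$ at $t=0$. The traces $\partial_\nu u$ and $\partial_\nu\Delta u$ of a solution belong to $L^2(\Gamma_T)$, by Lemma \ref{lem:linear}.

\subsubsection{Passive measurements}
The solution $w$ with $f=0$ is called the \emph{passive solution}. For an arbitrary point $x_0\in\R^n$, put
\[
\Gamma_0=\{x\in\Gamma:(x-x_0)\cdot\nu>0\},\qquad T_*=2\gamma^{1/2}\max_{x\in\overline\Omega}|x-x_0|,
\]
and define $\Lambda^0_{g,\eta}=(\partial_\nu w,\partial_\nu\Delta w)|_{\Gamma_{0T}}$.

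\smallskip
{\bf (IP-1)} If $g$ is known, how long must $\Lambda^0_{g,\eta}$ be recorded to determine $\eta$ stably?

\subsubsection{Active measurements}
Let $\Sigma\subset\Gamma$ be any nonempty open set. Let $\mathcal D_{g,\eta}$ be the set of real $f\in C_c^\infty(\Sigma_T)$ for which \eqref{eq:main} has a solution, and define
\[
\Lambda^\Sigma_{g,\eta}(f)=\partial_\nu u|_{\Sigma_T},\qquad f\in\mathcal D_{g,\eta}.
\]
This map has one scalar input and one scalar output, both on $\Sigma_T$.

\smallskip
{\bf (IP-2)} What does $\Lambda^\Sigma_{g,\eta}$ determine about $g$ and $\eta$?

{\bf (IP-3)} Can the same information be obtained from a single input $f_*$, chosen independently of $g$ and $\eta$?
\smallskip

Table \ref{table} summarizes the answers.

\begin{table}[h]
\centering\small
\caption{The inverse problems and their data}\label{table}
\begin{tabular}{llll}
\toprule
Problem&Recovered&Data&Time\\
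\midrule
(IP-1)&$\eta$&$\Lambda^0_{g,\eta}$&$T>T_*$\\
(IP-2)&$(g,\eta)$ up to gauge&$\Lambda^\Sigma_{g,\eta}$&any $T>0$\\
(IP-3)&$(g,\eta)$ up to gauge&$(\partial_\nu u,\partial_\nu\Delta u)|_{\Sigma_T}$ for one input&any $T>0$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Assumptions and main theorems}

\subsubsection{Assumptions}
Fix a finite exponent $p\ge\max\{2,n/3\}$, with $p>2$ if $n=6$. The class $\mathcal G_p$ consists of the functions $g:\Omega_T\times\K\to\K$ with the following two properties.

\smallskip
{\bf (G.1)} $g$ is measurable in $(x,t)$, and $g(\cdot,\cdot,0)\in L^2(\Omega_T)$. In the variable $z$, it is $C^1$ if $\K=\R$ and entire if $\K=\mathbb C$.

{\bf (G.2)} If $n\le5$, then $\sup_{|z|\le R}|\partial_zg(\cdot,\cdot,z)|\in L^\infty(0,T;L^p(\Omega))$ for every $R$. If $n\ge6$, then $|\partial_zg|\le m(x,t)+C|z|^{\mathfrak r}$, where $m\in L^\infty(0,T;L^p(\Omega))$, $\mathfrak r\ge0$ and $(n-6)p\mathfrak r\le2n$.
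\smallskip

Thus the growth in $z$ is unrestricted when $n\le5$. We say that $g$ has \emph{polynomial growth} if the $L^\infty(0,T;L^p(\Omega))$ norm of $\sup_{|z|\le R}|\partial_zg|$ is bounded by a polynomial in $R$. For (IP-3) we also assume:

\smallskip
{\bf (G.3)} For every $z$, the map $t\mapsto g(\cdot,t,z)$ is continuous from $(0,T)$ to $L^2(\Omega)$.
\smallskip

A pair $(g,\eta)\in\mathcal G_p\times\cH$ is \emph{admissible} if its passive solution exists on $[0,T]$. By Picard iteration, every pair is admissible for small $T$, and for all $T$ if $g$ is affine in $z$. Other sufficient conditions are given in \cite[Theorems 2.4 and 2.5]{FLYZ}.

\subsubsection{Main results}
We begin with (IP-1).

\begin{theorem}\label{thm:passive}
Let $p>n/3$, $T>T_*$, $g\in\mathcal G_p$ and $R>0$. There is $C>0$ such that
\[
\|\eta^{(1)}-\eta^{(2)}\|_{\cH}\le C\big\|\Lambda^0_{g,\eta^{(1)}}-\Lambda^0_{g,\eta^{(2)}}\big\|_{L^2(\Gamma_{0T})\times L^2(\Gamma_{0T})}
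\]
for all admissible pairs $(g,\eta^{(j)})$, $j=1,2$, whose passive solutions satisfy $\|w_j\|_{E_T}\le R$.
\end{theorem}

If $\Omega$ is a ball centered at $x_0$, uniqueness fails for every $T<T_*$; see Section \ref{sec:initial}. The next theorem answers (IP-2) and is our main result.

\begin{theorem}\label{thm:active}
Let $T>0$ and the nonempty open set $\Sigma\subset\Gamma$ be arbitrary. Let $(g_j,\eta^{(j)})$, $j=1,2$, be admissible pairs with passive solutions $w_j$, and put $\phi=w_1-w_2$. Assume that
\begin{equation}\label{eq:data}
\Lambda^\Sigma_{g_1,\eta^{(1)}}(f)=\Lambda^\Sigma_{g_2,\eta^{(2)}}(f)\quad\text{for all }f\in\mathcal D_{g_1,\eta^{(1)}}\cap\mathcal D_{g_2,\eta^{(2)}}.
\end{equation}
If $\K=\mathbb C$, it suffices to assume this for $\|f\|<\epsilon$, with any norm and any $\epsilon>0$. Then
\begin{equation}\label{eq:gauge}
g_1(x,t,z+\phi(x,t))=g_2(x,t,z)+\cL\phi(x,t)\quad\text{for a.e. }(x,t)\in\Omega_T\text{ and all }z\in\K.
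\end{equation}
If moreover $g_1(\cdot,\cdot,0)=g_2(\cdot,\cdot,0)$, then $g_1=g_2$ and $\eta^{(1)}=\eta^{(2)}$ in each of the following cases.
\begin{enumerate}
\item[(a)] The initial data are known to be equal.
\item[(b)] $p>n/3$, $T>T_*$, and $\partial_\nu\phi=\partial_\nu\Delta\phi=0$ on $\Gamma_{0T}$.
\item[(c)] $g_1$ and $g_2$ are odd in $z$, and for a.e. $(x,t)$ the function $\partial_zg_1(x,t,\cdot)$ has no nonzero period.
\end{enumerate}
\end{theorem}

\begin{remark}
Relation \eqref{eq:gauge} cannot be strengthened. Suppose that it holds for some $\phi\in E_T$ with $(\phi,\partial_t\phi)(0)=\eta^{(1)}-\eta^{(2)}$ and $\partial_\nu\phi=0$ on $\Sigma_T$. Then $u\mapsto u+\phi$ maps solutions for the second pair to solutions for the first, and \eqref{eq:data} follows.

The boundary condition in (b) says that the passive measurements agree. Case (c) covers, for instance, $g=-q(x,t)z+\alpha(x,t)z^3$ with $\alpha\ne0$ a.e. In that case even the initial data are determined from an arbitrary patch in an arbitrarily short time.
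\end{remark}

For linear equations, differentiating \eqref{eq:gauge} in $z$ gives the following.

\begin{corollary}\label{cor:linear}
Let $g_j=-q_jz$ with $q_j\in L^\infty(0,T;L^p(\Omega))$, and let $\eta^{(j)}\in\cH$ be arbitrary and unknown. For any $T$ and $\Sigma$, condition \eqref{eq:data} implies $q_1=q_2$ in $\Omega_T$.
\end{corollary}

Our last theorem answers (IP-3).

\begin{theorem}\label{thm:single}
Let $T>0$ and the nonempty open set $\Sigma\subset\Gamma$ be arbitrary. There is a real input $f_*$, depending only on $\Sigma$ and $T$, with $f_*(t)\in C_c^\infty(\Sigma)$ for every $t$ and $f_*\in L^l(0,T;C^k(\Gamma))$ for all finite $k,l$, that has the following properties.
\begin{enumerate}
\item Let $g_j\in\mathcal G_p$ satisfy {\rm(G.3)}, let $\eta^{(j)}\in\cH$, and let $\delta\in\R\setminus\{0\}$. Let $u_j$ solve \eqref{eq:main} for $(g_j,\eta^{(j)})$ with the input $\delta f_*$. If
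\[
(\partial_\nu u_1,\partial_\nu\Delta u_1)=(\partial_\nu u_2,\partial_\nu\Delta u_2)\quad\text{on }\Sigma_T,
\]
then all conclusions of Theorem \ref{thm:active} hold with $\phi=u_1-u_2$.
\item If $(g,\eta)$ is admissible and $g$ has polynomial growth, then \eqref{eq:main} with the input $\delta f_*$ has a unique solution for all sufficiently small $|\delta|$.
\end{enumerate}
\end{theorem}

The input $f_*$ is discontinuous in time. This is necessary: no continuous input determines all continuous potentials, even for $\eta=0$ and $\Sigma=\Gamma$. See Section \ref{sec:single}.

\subsection{Relation to earlier work and novelties}
Coefficient problems for time-dependent plate equations have mostly been studied with Carleman estimates, for coefficients independent of time; see \cite{YY,OP}. Lin, Liu and Liu \cite{LLL} recovered a nonlinearity together with the initial data for the wave equation, by combining observability, Runge approximation, geometric optics and higher-order linearization.

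The closest work to ours is that of Fu, Liu, Yu and Zheng \cite{FLYZ}, who developed this approach for the Kirchhoff equation. Their Theorem 1.3 determines $g$ and small initial data when $n\le3$, $p=5n/2$, $g$ is entire in $z$, and $g(\cdot,\cdot,0)=0$. It uses $\partial_\nu u$ and $\partial_\nu\Delta u$ on all of $\Gamma_T$, and the interior value $u(T)$, for all small pairs of hinged boundary data. It also assumes that $g$ is known for $t\notin[t_1,t_2]$, where $T_0<t_1<t_2<T$. Here $T_0=T_*/c$ for some $c<1$ and some $x_0\notin\overline\Omega$. They can dispense with $u(T)$ if $t_2<T-T_0$. Their Theorem 1.2 treats potentials, either under the same restrictions in time, or by varying the initial data and measuring $u(T)$. Their Theorem 1.1 is a passive stability estimate for $T>T_0$ and $p=5n/2$, based on \cite{ZZ}.

For $n\ge2$, our results contain these three theorems. The statements in \cite{FLYZ} also allow $n=1$, which we do not treat. The gains are as follows.

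(1) The whole of $g$ is recovered, including its values near $t=0$ and $t=T$. The data are local, the time is arbitrary, and $u(T)$ is not used. For the wave equation such a result is excluded by finite speed of propagation \cite[Section 1.1]{FK}.

(2) Analyticity is replaced by $C^1$ regularity in $z$. The initial data need not be small, the restriction $n\le3$ is removed, and $p=2$ is allowed when $n\le5$.

(3) One measurement replaces infinitely many.

(4) When a waiting time is needed for the initial data, $T_*$ suffices. For a ball of radius $R$ observed on its whole boundary, this is the optimal time $2\gamma^{1/2}R$, whereas $T_0>4\gamma^{1/2}R$.

Several of our tools have antecedents. The hyperbolic structure behind \eqref{eq:factor} appears in \cite{LT}. Combining a hyperbolic and an elliptic Carleman estimate is the method of \cite{ZZ}, and the quadratic weight we use is classical \cite{LRS}. Gauges of the form \eqref{eq:gauge}, and ways of breaking them, are known for elliptic and parabolic equations \cite{Sun,KLL,JNS}. The idea of packing countably many experiments into one input is used in \cite{KLLY,QFX} for coefficients independent of time. Feizmohammadi and Kian \cite{FK} used it for a time-dependent potential in the wave equation, with an exterior source. Single measurement results for special semilinear terms in elliptic equations appear in \cite{KLWZ,Random}. We know of no earlier such result for a general function $g(x,t,z)$.

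We also need the density of products of solutions of $Pa=0$ with boundary values supported in $\Sigma$. For harmonic functions this is due to Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU}. The Helmholtz equation is considered in \cite{Lu}, and general analytic operators are treated in \cite{SU,BLU} when $\Sigma$ is analytic. Since our boundary is only smooth, we give a direct proof. It follows the local-to-global scheme of \cite{DKSU}. In the local step, analytic microlocal analysis is replaced by spherical harmonics, a transformation operator \cite{Mar}, and a moment argument like the one in the local Borg--Marchenko theorem \cite{Sim}.

Section \ref{sec:forward} treats the forward problem. Section \ref{sec:density} constructs multipole solutions and proves the density theorem. The main theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:conclusions} lists some open questions.

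\section{Well-posedness of the forward problem}\label{sec:forward}

\subsection{Preliminaries}
We write $g(u)$ for $g(x,t,u(x,t))$, and we put $\tilde g=g-\gamma^{-2}z\in\mathcal G_p$. By \eqref{eq:factor}, the equation for $v=u-\cE f$ is
\begin{equation}\label{eq:v}
PWv=\tilde g(v+\cE f).
\end{equation}
The maximum principle gives $\|\cE h\|_{L^\infty(\Omega)}\le\|h\|_{L^\infty(\Gamma)}$. It also gives $\cE h>0$ in $\Omega$ if $h\ge0$ and $h\not\equiv0$. Define
\[
\cN=\{\cE h:h\in C_c^\infty(\Sigma;\R)\}\subset C^\infty(\overline\Omega).
\]
By Green's formula,
\begin{equation}\label{eq:green}
\int_\Omega b\,Py\,dx=-\gamma\int_\Sigma b\,\partial_\nu y\,d\Gamma,\qquad b\in\cN,\ y\in\cH_2.
\end{equation}

Let $\cX=L^{\mathfrak s}(\Omega)$, where $\mathfrak s=\infty$ if $n\le5$ and $\mathfrak s=2n/(n-6)$ if $n>6$. If $n=6$, take a finite $\mathfrak s\ge\max\{p\mathfrak r,2p/(p-2)\}$, the same for all nonlinearities under consideration. Both $H^3(\Omega)$ and $L^\infty(\Omega)$ embed in $\cX$, and
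\begin{equation}\label{eq:holder}
\|Vy\|_{L^2(\Omega)}\le C\|V\|_{L^p(\Omega)}\|y\|_{\cX}.
\end{equation}

\begin{lemma}\label{lem:nem}
Let $g\in\mathcal G_p$. There are a null set $N\subset(0,T)$ and a nondecreasing function $M$ such that, for $t\notin N$ and $y,y'\in\cX$ of norm at most $R$,
\begin{equation}\label{eq:major}
\Big\|\sup_{|z|\le|y(\cdot)|+|y'(\cdot)|}|\partial_zg(\cdot,t,z)|\Big\|_{L^p(\Omega)}\le M(R).
\end{equation}
In particular, $g(\cdot,t,y)-g(\cdot,t,y')=V(y-y')$ with $\|V\|_{L^p(\Omega)}\le M(R)$. If $g$ has polynomial growth, $M$ can be taken to be a polynomial. If {\rm(G.3)} holds, then $(t,y)\mapsto g(\cdot,t,y)$ is continuous from $((0,T)\setminus N)\times\cX$ to $L^2(\Omega)$.
\end{lemma}

\begin{proof}
For $n\le5$, apply (G.2) with integer radii. For $n\ge6$, use (G.2) and $p\mathfrak r\le\mathfrak s$. This proves \eqref{eq:major} and the statement on polynomial growth. We then take $V=\int_0^1\partial_zg(\cdot,t,y'+s(y-y'))\,ds$.

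By \eqref{eq:holder}, the map $y\mapsto g(\cdot,t,y)$ is Lipschitz from bounded subsets of $\cX$ to $L^2(\Omega)$, uniformly in $t\notin N$. Under (G.3), $g(\cdot,t,y)$ is continuous in $t$ when $y$ is a simple function. Simple functions are dense in $\cX$, so the last assertion follows.
\end{proof}

\subsection{The linear equation}

\begin{lemma}\label{lem:linear}
For $\eta\in\cH$ and $F\in L^1(0,T;L^2(\Omega))$ there is a unique $v\in E_T$ with $PWv=F$ and $(v,\partial_tv)(0)=\eta$. For $s,t\in[0,T]$ it satisfies
\begin{align}
\|(v,\partial_tv)(t)\|_{\cH}&\le C\Big(\|(v,\partial_tv)(s)\|_{\cH}+\Big|\int_s^t\|F(t')\|_{L^2(\Omega)}\,dt'\Big|\Big),\label{eq:energy}\\
\|\partial_\nu\Delta v\|_{L^2(\Gamma_T)}&\le C\big(\|\eta\|_{\cH}+\|F\|_{L^1(0,T;L^2(\Omega))}\big).\label{eq:hidden}
\end{align}
Moreover, for $b\in\cN$ and $\theta\in C_c^\infty(0,T)$,
\begin{equation}\label{eq:identity}
\int_{\Omega_T}F\,b\,\theta\,dxdt=\int_{\Sigma_T}b\,\big[\theta\,\partial_\nu\Delta v+(\gamma^{-1}\theta-\gamma\theta'')\,\partial_\nu v\big]\,d\Gamma dt.
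\end{equation}
\end{lemma}

\begin{proof}
The operator $P$ is an isomorphism from $\cH_1$ to $H_0^1(\Omega)$ and from $\cH_2$ to $L^2(\Omega)$. Hence the problem is equivalent to the Dirichlet problem $Wy=F$ for $y=Pv$, with initial data in $H_0^1\times L^2$. By \cite[Theorem 2.1]{LLT}, this problem has a unique solution in $C([0,T];H_0^1)\cap C^1([0,T];L^2)$, and both $y$ and $\partial_\nu y\in L^2(\Gamma_T)$ depend continuously on the initial data and on $F\in L^1(0,T;L^2)$. The zeroth order term of $W$ is absorbed by Gronwall's inequality. The energy inequality for $y$ gives \eqref{eq:energy}, and $\Delta v=\gamma^{-1}(v-y)$ gives \eqref{eq:hidden}.

For \eqref{eq:identity}, we may assume by density that $v$ is smooth. The function
\[
y_\theta=\int_0^T\theta\,Wv\,dt=\int_0^T\big(\theta''v-\gamma^{-1}\theta\Delta v-\gamma^{-2}\theta v\big)\,dt
\]
vanishes on $\Gamma$ and satisfies $Py_\theta=\int_0^T\theta F\,dt$. Now apply \eqref{eq:green}.
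\end{proof}

Suppose that $v\in E_T$ solves $PWv=Vv$ with $V\in L^1(0,T;L^p(\Omega))$. Then \eqref{eq:holder}, \eqref{eq:energy} and Gronwall's inequality give
\begin{equation}\label{eq:gronwall}
\|v\|_{E_T}\le C\|(v,\partial_tv)(s)\|_{\cH},\qquad s\in[0,T],
\end{equation}
with $C$ uniform for $V$ in bounded sets. Together with Lemma \ref{lem:nem}, this shows that \eqref{eq:main} has at most one solution when $f$ is bounded. Thus $\Lambda^0_{g,\eta}$ and $\Lambda^\Sigma_{g,\eta}$ are well defined.

\subsection{The nonlinear equation}
An input of any amplitude is allowed, provided that it acts for a short time.

\begin{proposition}\label{prop:exist}
Let $(g,\eta)$ be admissible, with passive solution $w$.
\begin{enumerate}
\item For every $R>0$ there are $\eps_0,C>0$ with the following property. Let $f$ be an input with $|f|\le R$ that vanishes for $t$ outside a set of measure $\eps\le\eps_0$. Then for $\lambda\in\K$ with $|\lambda|<2$, problem \eqref{eq:main} with the input $\lambda f$ has a solution $u=w+\lambda\cE f+r_\lambda$, and
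\[
\|r_\lambda\|_{E_T}+\|\partial_\nu\Delta r_\lambda\|_{L^2(\Gamma_T)}\le C\eps.
\]
If $\K=\mathbb C$, then $\lambda\mapsto r_\lambda\in E_T$ is holomorphic.
\item Let $g$ have polynomial growth, and let the input $f$ belong to $L^l(0,T;C(\Gamma))$ for all $l<\infty$. Then \eqref{eq:main} with the input $\delta f$ has a unique solution for small $|\delta|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $a=\cE f$. Let $L(R)$ be a Lipschitz constant of $y\mapsto\tilde g(\cdot,t,w(t)+y)\in L^2(\Omega)$ on the ball of radius $R$ in $\cX$. By Lemma \ref{lem:nem}, we may take $L$ nondecreasing, independent of $t\notin N$, and polynomial in case (2). Define
\[
\ell(t)=L(1+2\|a(t)\|_{\cX}),\qquad A=\int_0^T\ell\,dt,\qquad B=\int_0^T\ell\,\|a\|_{\cX}\,dt.
\]
In both cases $\ell\,(1+\|a\|_{\cX})\in L^2(0,T)$. Let $r^0=0$, and let $r^{k+1}\in E_T$ have zero initial data and solve
\[
PWr^{k+1}=\tilde g(w+\lambda a+r^k)-\tilde g(w).
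\]
Write $|r|_t=\|r(t)\|_{\cX}+\|(r,\partial_tr)(t)\|_{\cH}$. For zero initial data, \eqref{eq:energy} gives $|r|_t\le C_1\int_0^t\|PWr\|_{L^2(\Omega)}\,dt'$. Suppose that
\begin{equation}\label{eq:small}
2C_1Be^{C_1A}\le1.
\end{equation}
By induction on $k$,
\[
|r^k|_t\le2C_1Be^{C_1A}\le1,\qquad |r^{k+1}-r^k|_t\le\frac{2C_1B}{k!}\Big(C_1\int_0^t\ell\,dt'\Big)^k.
\]
Hence $r^k$ converges in $E_T$, uniformly for $|\lambda|<2$, to a function $r_\lambda$ such that $w+\lambda a+r_\lambda$ is a solution. Furthermore,
\begin{equation}\label{eq:source}
\|PWr_\lambda\|_{L^1(0,T;L^2(\Omega))}\le2B(1+C_1Ae^{C_1A}).
\end{equation}

In case (1) we have $A\le C$ and $B\le C\eps$. So \eqref{eq:small} holds for small $\eps$, and the estimate follows from \eqref{eq:source} and Lemma \ref{lem:linear}. Let $\K=\mathbb C$, and suppose that $r^k$ is holomorphic in $\lambda$. Then $U(\lambda)=w+\lambda a+r^k$ is holomorphic with values in $L^\infty(0,T;\cX)$. As $h\to0$, we have in $L^2(\Omega_T)$
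\[
\tilde g(U(\lambda+h))=\tilde g(U+hU')+o(h)=\tilde g(U)+h\,\partial_z\tilde g(U)U'+o(h).
\]
The first equality uses the Lipschitz bound. The second uses dominated convergence and \eqref{eq:major}. Thus every iterate is holomorphic, and so is the uniform limit.

In case (2), replace $f$ by $\delta f$ with $|\delta|\le1$, and take $\lambda=1$. Then $A\le C$ and $B\le C|\delta|$, so \eqref{eq:small} holds for small $|\delta|$. By Lemma \ref{lem:nem}, the difference $v$ of two solutions satisfies $PWv=Vv$ with $V\in L^1(0,T;L^p(\Omega))$. Uniqueness follows from \eqref{eq:gronwall}.
\end{proof}

\section{Construction of multipole solutions and density of products}\label{sec:density}

Let $\mathcal S_m$ be the space of real spherical harmonics of degree $m$ on $\mathbb S^{n-1}$, and put $\mu_m=m+(n-2)/2$. We first construct solutions of $PU=0$ that concentrate on the inner boundary of an annulus.

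\begin{lemma}\label{lem:multipole}
Let $0<\rho<R$ and $S=\log(R/\rho)$. There is a bounded measurable function $K$ on $[0,S]\times[0,\infty)$, with $K(s,\alpha)=0$ for $\alpha>S$, that has the following property. For every $m\ge1$ and $Y\in\mathcal S_m$ there is a solution $U_Y\in C^\infty(\R^n\setminus\{0\})$ of $PU_Y=0$ such that, for $0\le s\le S$ and $\omega\in\mathbb S^{n-1}$,
\begin{equation}\label{eq:multipole}
U_Y(\rho e^s\omega)=e^{-(m+n-2)s}k_m(s)Y(\omega),\qquad k_m(s)=1+\int_0^\infty K(s,\alpha)e^{-2\mu_m\alpha}\,d\alpha.
\end{equation}
In particular, with $C$ independent of $m$ and $Y$,
\begin{equation}\label{eq:decay}
|U_Y(x)|\le C(\rho/|x|)^m\|Y\|_\infty,\qquad\rho\le|x|\le R.
\end{equation}
\end{lemma}

\begin{proof}
In polar coordinates, the first formula in \eqref{eq:multipole} defines a solution if
\[
k_m''-2\mu_mk_m'=c(s)k_m,\qquad c(s)=\gamma^{-1}\rho^2e^{2s}.
\]
Take the solution on $\R$ with $k_m(S)=1$ and $k_m'(S)=0$. On $[0,S]$ it satisfies the Volterra equation
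\[
k_m(s)=1+\int_s^Sc(\tau)\Big(\int_0^{\tau-s}e^{-2\mu_m\alpha}\,d\alpha\Big)k_m(\tau)\,d\tau.
\]
For $i\ge1$, the $i$th term of the Neumann series of this equation is $\int_0^\infty K_i(s,\alpha)e^{-2\mu_m\alpha}d\alpha$, where
\[
K_1(s,\cdot)=\int_s^Sc(\tau)\mathbf 1_{[0,\tau-s]}\,d\tau,\qquad K_{i+1}(s,\cdot)=\int_s^Sc(\tau)\,\mathbf 1_{[0,\tau-s]}*K_i(\tau,\cdot)\,d\tau.
\]
These kernels do not depend on $m$. By induction, $K_i(s,\cdot)$ is supported in $[0,S-s]$, and
\[
0\le K_i(s,\alpha)\le\frac{S^{i-1}}{i!}\Big(\int_s^Sc\,d\tau\Big)^i.
\]
Hence $K=\sum_iK_i$ has the required properties.
\end{proof}

Next we write a fixed spherical harmonic as a sum of products of harmonics of high degree, at polynomial cost.

\begin{lemma}\label{lem:sph}
Let $j\ge0$ and $X\in\mathcal S_j$. For every $m\ge1$ there are finitely many $Y_i\in\mathcal S_m$ and $Z_i\in\mathcal S_{m+j}$ such that
\[
X=\sum_iY_iZ_i,\qquad\sum_i\|Y_i\|_\infty\|Z_i\|_\infty\le C_Xm^{2n}.
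\]
\end{lemma}

\begin{proof}
Normalize the measure of the sphere to be one. Let $(Y_i)$ be an orthonormal basis of $\mathcal S_m$, and let $\Pi$ be the orthogonal projection onto $\mathcal S_{m+j}$. The integral kernel of the operator $X\mapsto\sum_iY_i\Pi(XY_i)$ is the product of the zonal kernels of degrees $m$ and $m+j$, and so is a function of $\omega\cdot\omega'$. By the Funk--Hecke formula, this operator acts on $\mathcal S_j$, and on its complexification, as a scalar $\kappa$. Pairing with $X$ gives
\[
\kappa\|X\|_2^2=\sum_i\|\Pi(XY_i)\|_2^2.
\]
The right side is the squared Hilbert--Schmidt norm of $Y\mapsto\Pi(XY)$ on $\mathcal S_m$, which dominates the squared operator norm. Test this with the complex harmonics $X=\zeta^j$ and $Y=\zeta^m$, where $\zeta=\omega_1+\mathrm i\omega_2$. By H\"older's inequality,
\[
\kappa\ge\frac{\|\zeta^{m+j}\|_2^2}{\|\zeta^m\|_2^2\,\|\zeta^j\|_2^2}\ge1.
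\]
For the given real $X$, put $Z_i=\kappa^{-1}\Pi(XY_i)$. Then $X=\sum_iY_iZ_i$ and $\|Z_i\|_2\le\|X\|_\infty$. The estimate follows from the standard bounds $\dim\mathcal S_l\le C(1+l)^{n-2}$ and $\|Z\|_\infty\le(\dim\mathcal S_l)^{1/2}\|Z\|_2$ for $Z\in\mathcal S_l$.
\end{proof}

\begin{lemma}\label{lem:annulus}
Let $0<\rho<\rho'<R$, and let $Q\in L^1(\R^n)$ vanish outside $\{\rho\le|x|\le R\}$. Assume that
\begin{equation}\label{eq:almost}
\Big|\int QU_YU_Z\,dx\Big|\le C(\rho/\rho')^m\|Y\|_\infty\|Z\|_\infty\quad\text{for all }Y\in\mathcal S_m,\ Z\in\mathcal S_l,\ l\ge m\ge1.
\end{equation}
Then $Q=0$ a.e. in $\{|x|<\sqrt{\rho\rho'}\}$.
\end{lemma}

\begin{proof}
Fix $j\ge0$ and $X\in\mathcal S_j$. Put
\[
F(s)=e^{(2-j)s}\int_{\mathbb S^{n-1}}Q(\rho e^s\omega)X(\omega)\,d\omega.
\]
This is an integrable function supported in $[0,S]$. Sum \eqref{eq:almost} over the pairs $(Y_i,Z_i)$ of Lemma \ref{lem:sph}. By \eqref{eq:multipole} we obtain
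\begin{equation}\label{eq:moment}
\Big|\int_0^SF(s)k_m(s)k_{m+j}(s)e^{-2\mu_ms}\,ds\Big|\le Cm^{2n}(\rho/\rho')^m,\qquad m\ge1.
\end{equation}
Let $K^j(s,\alpha)=e^{-2j\alpha}K(s,\alpha)$ and $B=K+K^j+K*K^j$, where the convolution is in $\alpha$. The kernel $B$ is bounded, is independent of $m$, and vanishes for $\alpha>2S$. Since $\mu_{m+j}=\mu_m+j$,
\[
k_m(s)k_{m+j}(s)=1+\int_0^\infty B(s,\alpha)e^{-2\mu_m\alpha}\,d\alpha.
\]
The integral in \eqref{eq:moment} therefore equals $\int_0^{3S}H(\tau)e^{-2\mu_m\tau}d\tau$, where
\begin{equation}\label{eq:volterra}
H(\tau)=F(\tau)+\int_0^{\min\{\tau,S\}}B(s,\tau-s)F(s)\,ds.
\end{equation}
The substitution $\xi=e^{-2\tau}$ turns it into $\int_0^1h(\xi)\xi^md\xi$, where $h\in L^1(0,1)$ is $H$ times a positive factor independent of $m$. For $|z|>1$,
\[
\int_0^1\frac{h(\xi)}{z-\xi}\,d\xi=\sum_{m\ge0}z^{-m-1}\int_0^1h(\xi)\xi^m\,d\xi.
\]
By \eqref{eq:moment}, the series converges for $|z|>\rho/\rho'$. The set $\{|z|>\rho/\rho'\}\setminus[0,1]$ is connected, so the Cauchy integral extends holomorphically across $(\rho/\rho',1)$. By the jump formula, $h=0$ a.e. on that interval.

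Thus $H=0$ a.e. on $(0,\frac12\log(\rho'/\rho))$. By \eqref{eq:volterra} and Gronwall's inequality, $F=0$ a.e. on the same interval. Since the spherical harmonics are complete, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:density}
If $Q\in L^2(\Omega)$ and $\int_\Omega Qab\,dx=0$ for all $a,b\in\cN$, then $Q=0$.
\end{proposition}

\begin{proof}
Extend $Q$ by zero. In Steps 1 and 3, the multipoles $U_Y$ are centered at a point $x_*$, and $R>\rho'$ is so large that $\overline\Omega\subset B(x_*,R)$.

{\bf Step 1.} \emph{Vanishing near a boundary point.} Fix $y_0\in\Sigma$, and choose a ball $B(x_*,\rho)$ whose closure meets $\overline\Omega$ only at $y_0$. Let $\chi\in C_c^\infty(\Sigma;[0,1])$ equal $1$ near $y_0$. There is $\rho'>\rho$ such that $|x-x_*|\ge\rho'$ at all points of $\Gamma$ where $\chi\ne1$. The function $a_Y=\cE(\chi U_Y|_\Gamma)$ lies in $\cN$. By \eqref{eq:decay} and the maximum principle,
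\begin{equation}\label{eq:close}
|U_Y|\le C\|Y\|_\infty,\qquad|a_Y-U_Y|\le C(\rho/\rho')^m\|Y\|_\infty\quad\text{on }\supp Q,\qquad Y\in\mathcal S_m.
\end{equation}
Since $\int Qa_Ya_Z\,dx=0$, this implies \eqref{eq:almost}. By Lemma \ref{lem:annulus}, $Q=0$ in a ball $B_0$ centered at $y_0$. Shrink $B_0$ so that $B_0\cap\Omega$ is connected and $B_0\cap\Gamma\subset\Sigma$. Let $D$ be the connected component of $\Omega\setminus\supp Q$ that contains $B_0\cap\Omega$.

{\bf Step 2.} \emph{Interior sources.} Let $P^{-1}:L^2(\Omega)\to\cH_2$ be the Dirichlet inverse. Suppose that $b\in C^\infty(\overline\Omega)$ satisfies $\int Qab\,dx=0$ for all $a\in\cN$. By \eqref{eq:green}, the function $y=P^{-1}(Qb)$ satisfies $y=\partial_\nu y=0$ on $\Sigma$. Its extension by zero thus solves $Py=0$ in the connected open set $B_0\cup D$, and it vanishes in $B_0\setminus\overline\Omega$. By analyticity, $y=0$ in $D$. Hence
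\[
\int_\Omega Qb\,P^{-1}\psi\,dx=\int_\Omega y\psi\,dx=0,\qquad\psi\in C_c^\infty(D).
\]
Apply this first to every $b\in\cN$. The conclusion says that $b=P^{-1}\psi$ also satisfies the hypothesis. A second application gives
\begin{equation}\label{eq:interior}
\int_\Omega Q\,(P^{-1}\psi)(P^{-1}\psi')\,dx=0,\qquad\psi,\psi'\in C_c^\infty(D).
\end{equation}

{\bf Step 3.} \emph{Propagation.} Suppose that $D\ne\Omega$. Since $\Omega$ is connected, there is a point $y_1\in\Omega\cap\partial D$, and it lies in $\supp Q$. Choose $x_*\in D$ with $|x_*-y_1|<\frac12\dist(y_1,\Gamma)$. Then
\[
0<\rho:=\dist(x_*,\supp Q)<\rho':=\dist(x_*,\Gamma),\qquad B(x_*,\rho)\subset D.
\]
Let $\chi$ be smooth, equal to $0$ near $x_*$ and to $1$ outside $B(x_*,\rho/2)$. Put $a_Y=\chi U_Y-\cE(U_Y|_\Gamma)$. Then $a_Y=P^{-1}\psi$ with $\psi=P(\chi U_Y)\in C_c^\infty(D)$, and \eqref{eq:close} holds again. Together with \eqref{eq:interior}, this gives \eqref{eq:almost}. By Lemma \ref{lem:annulus}, $Q=0$ in $B(x_*,\sqrt{\rho\rho'})$, which contradicts the definition of $\rho$. Therefore $D=\Omega$.
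\end{proof}

We will use this proposition in the following nonlinear form.

\begin{corollary}\label{cor:density}
Let $G:\Omega_T\times\K\to\K$ satisfy {\rm(G.1)}, and let $\sup_{|z|\le R}|\partial_zG|\in L^2(\Omega_T)$ for all $R$. Assume that for all $a,b\in\cN$,
\begin{equation}\label{eq:orth}
\int_\Omega G(x,t,a(x))\,b(x)\,dx=0\quad\text{for a.e. }t\in(0,T).
\end{equation}
Then for a.e. $(x,t)$ the function $G(x,t,\cdot)$ is constant on $\K$.
\end{corollary}

\begin{proof}
Fix $a_0\in\cN$ with $a_0>0$ in $\Omega$. Let $\lambda\in\mathbb Q$ and $\theta\in C_c^\infty(0,T)$. In \eqref{eq:orth}, replace $a$ by $\lambda a_0+sa$, integrate against $\theta$, and differentiate at $s=0$. This shows that
\[
Q(x)=\int_0^T\theta(t)\,\partial_zG(x,t,\lambda a_0(x))\,dt
\]
satisfies the hypothesis of Proposition \ref{prop:density}. So $Q=0$ for every $\theta$. It follows that, for a.e. $(x,t)$, we have $\partial_zG(x,t,\lambda a_0(x))=0$ for all $\lambda\in\mathbb Q$. By continuity, $\partial_zG(x,t,\cdot)=0$ on $\R$. If $\K=\mathbb C$, the identity theorem completes the proof.
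\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Carleman estimates and an observability inequality}
In this subsection $p>n/3$ and $T>T_*$. Fix $\sigma\in(\max\{2,n/p\},3)$. By the Sobolev embedding,
\begin{equation}\label{eq:subcrit}
\|Vy\|_{L^2(\Omega)}\le C\|V\|_{L^p(\Omega)}\|y\|_{H^\sigma(\Omega)}.
\end{equation}

In the next two lemmas we take $x_0=0$ and use $\gamma^{-1/2}(t-T/2)$ as the time variable, still denoted by $t$. It ranges over $J=(-T',T')$, where $T'>\max_{\overline\Omega}|x|$. In this variable $W=\gamma^{-1}\Box-\gamma^{-2}$, with $\Box=\partial_t^2-\Delta$. Choose $\beta\in(0,1)$ with $\beta T'^2>\max_{\overline\Omega}|x|^2$, and set
\[
\psi(x,t)=\tfrac12(|x|^2-\beta t^2).
\]
Then $\psi<0$ near $t=\pm T'$. We write $\|\cdot\|$ for the norm of $L^2(\Omega\times J)$ and $\|\cdot\|_{(k)}$ for that of $L^2(J;H^k(\Omega))$.

\begin{lemma}\label{lem:carleman}
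Let $\eps>0$. Let $y$ be supported in $\{\psi\ge2\eps\}$, with $y=0$ on $\Gamma\times J$ and $\partial_\nu y=0$ on $\Gamma_0\times J$. For all large $\tau$ the following hold, with $C$ independent of $y$ and $\tau$.
\begin{enumerate}
\item If $y\in C(\overline J;H_0^1(\Omega))\cap C^1(\overline J;L^2(\Omega))$ and $\Box y\in L^2(\Omega\times J)$, then
\[
\tau^{1/2}\|e^{\tau\psi}y\|_{(1)}+\tau^{3/2}\|e^{\tau\psi}y\|\le C\|e^{\tau\psi}\Box y\|.
\]
\item If $y\in L^2(J;H^3(\Omega))$, then
\[
\|e^{\tau\psi}y\|_{(3)}+\tau^3\|e^{\tau\psi}y\|\le C\big(\|e^{\tau\psi}Py\|_{(1)}+\tau^{3/2}\|e^{\tau\psi}Py\|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $y$ real. In (1), mollification in $t$ preserves the boundary conditions, so we may assume that $y\in C_c^\infty(J;\cH_2)$, with support in $\{\psi\ge\eps\}$. Put $v=e^{\tau\psi}y$. On its support, $|x|^2\ge2\eps$ and $\beta t^2\le|x|^2$. Since $\partial_\nu v=0$ where $x\cdot\nu>0$, Rellich's identity gives
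\begin{equation}\label{eq:rellich}
-\int_\Omega2(x\cdot\nabla v)\Delta v\,dx=(2-n)\int_\Omega|\nabla v|^2dx-\int_\Gamma(x\cdot\nu)|\partial_\nu v|^2d\Gamma\ge(2-n)\int_\Omega|\nabla v|^2dx.
\end{equation}

(1) Let $\mathcal Mv=2\beta t\partial_tv+2x\cdot\nabla v+(n-1)v$. Then
\[
e^{\tau\psi}\Box y=\Box v+\tau^2(\beta^2t^2-|x|^2)v+\tau(1+\beta)v+\tau\mathcal Mv.
\]
Integration by parts over $\Omega\times J$ and \eqref{eq:rellich} give
\begin{align*}
(\Box v,\mathcal Mv)&\ge(1-\beta)\big(\|\partial_tv\|^2+\|\nabla v\|^2\big),\\
\big((\beta^2t^2-|x|^2)v,\mathcal Mv\big)&=\iint\big[(3+\beta)|x|^2-(1+3\beta)\beta^2t^2\big]v^2\,dxdt\ge6(1-\beta^2)\eps\|v\|^2,\\
(v,\mathcal Mv)&=-(1+\beta)\|v\|^2.
\end{align*}
On the other hand, $(e^{\tau\psi}\Box y,\mathcal Mv)\le\tau\|\mathcal Mv\|^2+(4\tau)^{-1}\|e^{\tau\psi}\Box y\|^2$. Hence
\[
(1-\beta)\|\nabla v\|^2+\big(6(1-\beta^2)\eps\tau^2-4\tau\big)\|v\|^2\le(4\tau)^{-1}\|e^{\tau\psi}\Box y\|^2,
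\]
which proves (1).

(2) Let $\mathcal Av=2x\cdot\nabla v+nv$. Then
\[
z:=\gamma^{-1}e^{\tau\psi}Py=-\Delta v+(\gamma^{-1}-\tau^2|x|^2)v+\tau\mathcal Av.
\]
We have $(v,\mathcal Av)=0$ and $-(|x|^2v,\mathcal Av)=2\||x|v\|^2$. By \eqref{eq:rellich}, $(-\Delta v,\mathcal Av)\ge0$. Thus $(z,\mathcal Av)\ge4\eps\tau^2\|v\|^2+\tau\|\mathcal Av\|^2$, and so $\tau^{3/2}\|v\|\le C\|z\|$. Elliptic regularity and interpolation give
\[
\|v\|_{(3)}\le C\big(\|z\|_{(1)}+\tau^2\|v\|_{(1)}+\tau\|v\|_{(2)}\big)\le C\|z\|_{(1)}+\tfrac12\|v\|_{(3)}+C'\tau^3\|v\|.
\]
These two estimates prove (2).
\end{proof}

\begin{lemma}\label{lem:ucp}
Let $V\in L^\infty(0,T;L^p(\Omega))$, and let $\phi\in E_T$ solve $PW\phi=V\phi$. If $\partial_\nu\phi=\partial_\nu\Delta\phi=0$ on $\Gamma_{0T}$, then $\phi=0$.
\end{lemma}

\begin{proof}
In the rescaled time, $y=P\phi$ satisfies $\Box y=\gamma^{-1}y+\gamma V\phi$. Both $y$ and $\phi$ satisfy the boundary conditions of Lemma \ref{lem:carleman}. Let $\chi$ be a smooth function of $\psi$, equal to $0$ for $\psi\le2\eps$ and to $1$ for $\psi\ge3\eps$. Put $Z=e^{\tau\psi}\chi y$ and $\Phi=e^{\tau\psi}\chi\phi$. The commutators $[\Box,\chi]y\in L^2(\Omega\times J)$ and $[P,\chi]\phi\in L^2(J;H^1(\Omega))$ are supported in $\{\psi\le3\eps\}$. Applying the two parts of Lemma \ref{lem:carleman} to $\chi y$ and $\chi\phi$ respectively, we get
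\begin{align*}
\|Z\|_{(1)}+\tau^{3/2}\|Z\|&\le C\big(\|Z\|+\|V\Phi\|+e^{3\eps\tau}\big),\\
\|\Phi\|_{(3)}+\tau^3\|\Phi\|&\le C\big(\|Z\|_{(1)}+\tau^{3/2}\|Z\|+\tau^{3/2}e^{3\eps\tau}\big).
\end{align*}
By \eqref{eq:subcrit} and interpolation, $\|V\Phi\|\le\delta\|\Phi\|_{(3)}+C_\delta\|\Phi\|$ for every $\delta>0$. Taking $\delta$ small and then $\tau$ large, we find $\|\Phi\|\le C\tau^{-3/2}e^{3\eps\tau}$. Letting $\tau\to\infty$ shows that $\phi=0$ where $\psi>3\eps$.

Since $\eps$ is arbitrary, $\phi$ vanishes on $\{\psi>0\}$, which is a neighborhood of $(\Omega\setminus\{0\})\times\{0\}$. In the original time variable this gives $(\phi,\partial_t\phi)(T/2)=0$. By \eqref{eq:gronwall}, $\phi=0$.
\end{proof}

\begin{proposition}\label{prop:obs}
For every $M>0$ there is $C>0$ such that, if $\|V\|_{L^\infty(0,T;L^p(\Omega))}\le M$ and $\phi\in E_T$ solves $PW\phi=V\phi$, then
\[
\|(\phi,\partial_t\phi)(0)\|_{\cH}\le C\,\mathcal O(\phi),\qquad\mathcal O(\phi):=\|\partial_\nu\phi\|_{L^2(\Gamma_{0T})}+\|\partial_\nu\Delta\phi\|_{L^2(\Gamma_{0T})}.
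\]
\end{proposition}

\begin{proof}
We recall the classical observability inequality \cite[Chapter 3]{Kom}. If $T>T_*$, then every finite energy solution of $\partial_t^2y=\gamma^{-1}\Delta y$ with $y|_{\Gamma_T}=0$ satisfies
\[
\|(y,\partial_ty)(0)\|_{H_0^1\times L^2}\le C\|\partial_\nu y\|_{L^2(\Gamma_{0T})}.
\]
Write $P\phi$ as the sum of such a solution and of the solution with zero initial data and source $\gamma^{-2}P\phi+V\phi$. The trace estimate of \cite{LLT} for the second summand and \eqref{eq:subcrit} give
\begin{equation}\label{eq:weakobs}
\|(\phi,\partial_t\phi)(0)\|_{\cH}\le C_M\big(\mathcal O(\phi)+\|\phi\|_{C([0,T];H^\sigma(\Omega))}\big).
\end{equation}

Suppose that the proposition fails. Then there are $V_k$ and $\phi_k$ as in the statement, with initial data of norm one and $\mathcal O(\phi_k)\to0$. By \eqref{eq:gronwall}, $(\phi_k)$ is bounded in $E_T$. Along a subsequence, $\phi_k\to\phi$ in $C([0,T];H^\sigma(\Omega))$ by the Arzel\`a--Ascoli theorem, the initial data converge weakly in $\cH$, and $V_k\to V$ weakly-$*$ in $L^\infty(0,T;L^p(\Omega))$. By \eqref{eq:subcrit}, $V_k\phi_k\to V\phi$ weakly in $L^2(\Omega_T)$.

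The solution and trace operators of Lemma \ref{lem:linear} are bounded and linear, hence weakly continuous. So $\phi\in E_T$, $PW\phi=V\phi$ and $\mathcal O(\phi)=0$. Lemma \ref{lem:ucp} gives $\phi=0$. This contradicts \eqref{eq:weakobs} for $\phi_k$ when $k$ is large.
\end{proof}

\subsection{Recovery of the initial data}\label{sec:initial}

\begin{proof}[Proof of Theorem \ref{thm:passive}]
By Lemma \ref{lem:nem}, $\phi=w_1-w_2$ satisfies $PW\phi=\tilde g(w_1)-\tilde g(w_2)=V\phi$, where the norm of $V$ in $L^\infty(0,T;L^p(\Omega))$ is bounded in terms of $g$ and $R$. Apply Proposition \ref{prop:obs}.
\end{proof}

\noindent{\bf Non-uniqueness for short times.} Let $B(x_0,R)\subset\Omega$, $T<2\gamma^{1/2}R$ and $g=\gamma^{-2}z$. Let $\phi$ solve $W\phi=0$ in $\R^{n+1}$, with nonzero smooth Cauchy data at $t=T/2$ that are compactly supported in $B(x_0,R-\gamma^{-1/2}T/2)$. The propagation speed of $W$ is $\gamma^{-1/2}$, so $\phi$ vanishes near $\Gamma\times[0,T]$. Adding $\phi$ to a solution of \eqref{eq:main} changes the initial data and leaves all lateral boundary values unchanged. For a ball centered at $x_0$, the time $T_*$ therefore cannot be reduced in Theorem \ref{thm:passive} or in Theorem \ref{thm:active}(b).

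\subsection{Recovery of the nonlinearity and the initial data from local data}

\begin{proof}[Proof of Theorem \ref{thm:active}]
We proceed in four steps.

{\bf Step 1.} \emph{Short pulses.} Fix $a=\cE h\in\cN$, $b\in\cN$ and $t_0\in(0,T)$. Let $\chi\in C_c^\infty((-2,2);[0,1])$ equal $1$ on $[-1,1]$, and put
\[
f_\eps(x,t)=\chi\big((t-t_0)/\eps\big)h(x).
\]
For small $\eps$ and $|\lambda|<2$, Proposition \ref{prop:exist}(1) gives solutions $w_j+\lambda\cE f_\eps+r_{j,\lambda}$, $j=1,2$, with
\begin{equation}\label{eq:rem}
\|r_{j,\lambda}\|_{E_T}+\|\partial_\nu\Delta r_{j,\lambda}\|_{L^2(\Gamma_T)}\le C\eps.
\end{equation}
For real $\lambda$, we use \eqref{eq:data} with the inputs $0$ and $\lambda f_\eps$ to obtain $\partial_\nu(r_{1,\lambda}-r_{2,\lambda})=0$ on $\Sigma_T$. If $\K=\mathbb C$ and \eqref{eq:data} is assumed only for small inputs, this holds at first for small real $\lambda$, and then for all $|\lambda|<2$ by holomorphy. In either case, $r_j:=r_{j,1}$ satisfies
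\begin{equation}\label{eq:slope}
\partial_\nu(r_1-r_2)=0\quad\text{on }\Sigma_T.
\end{equation}

{\bf Step 2.} \emph{An identity at fixed time.} Define
\[
G(x,t,z)=\big[g_1(x,t,w_1+z)-g_1(x,t,w_1)\big]-\big[g_2(x,t,w_2+z)-g_2(x,t,w_2)\big].
\]
This function is unchanged if both $g_j$ are replaced by $\tilde g_j$. By \eqref{eq:v},
\[
PWr_j=\tilde g_j(w_j+\cE f_\eps+r_j)-\tilde g_j(w_j).
\]
For $|t-t_0|<\eps$ we have $\cE f_\eps(t)=a$. For a.e. such $t$, Lemma \ref{lem:nem} and \eqref{eq:rem} give
\[
\|PW(r_1-r_2)(t)-G(\cdot,t,a)\|_{L^2(\Omega)}\le C\eps.
\]
Choose $\theta\in C_c^\infty(-1,1)$ with $\theta\ge0$ and $\int\theta=1$, and put $\theta_\eps(t)=\eps^{-1}\theta((t-t_0)/\eps)$. Apply \eqref{eq:identity} to $v=r_1-r_2$ and $\theta_\eps$. The term containing $\partial_\nu v$ vanishes by \eqref{eq:slope}. Hence, by \eqref{eq:rem},
\[
\Big|\int_0^T\theta_\eps(t)\int_\Omega G(x,t,a)\,b\,dxdt\Big|\le C\eps+C\|\theta_\eps\|_{L^2(0,T)}\|\partial_\nu\Delta(r_1-r_2)\|_{L^2(\Gamma_T)}\le C\eps^{1/2}.
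\]
Let $\eps\to0$. The bounded function $t\mapsto\int_\Omega G(x,t,a)\,b\,dx$ vanishes at each of its Lebesgue points $t_0$. This is \eqref{eq:orth}.

{\bf Step 3.} \emph{The gauge relation.} By \eqref{eq:major}, $G$ satisfies the hypotheses of Corollary \ref{cor:density}. Since $G(x,t,0)=0$, we conclude that for a.e. $(x,t)$ and all $z\in\K$,
\[
g_1(x,t,w_1+z)-g_2(x,t,w_2+z)=g_1(w_1)-g_2(w_2)=\cL\phi.
\]
Replacing $z$ by $z-w_2(x,t)$ gives \eqref{eq:gauge}.

{\bf Step 4.} \emph{Removing the gauge.} This step uses only \eqref{eq:gauge}, the fact that $\phi\in E_T$, and the relation $(\phi,\partial_t\phi)(0)=\eta^{(1)}-\eta^{(2)}$. It suffices to show that $\phi=0$. Put $z=0$ in \eqref{eq:gauge} and use $g_1(\cdot,\cdot,0)=g_2(\cdot,\cdot,0)$. By Lemma \ref{lem:nem},
\[
PW\phi=\tilde g_1(\phi)-\tilde g_1(0)=V\phi,\qquad V\in L^\infty(0,T;L^p(\Omega)).
\]
So $\phi=0$ by \eqref{eq:gronwall} in case (a), and by Lemma \ref{lem:ucp} in case (b). In case (c), the functions $\partial_zg_j$ are even in $z$. Differentiating \eqref{eq:gauge}, we get for a.e. $(x,t)$ and all $z$
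\[
\partial_zg_1(z+\phi)=\partial_zg_2(z)=\partial_zg_2(-z)=\partial_zg_1(\phi-z)=\partial_zg_1(z-\phi).
\]
Thus $2\phi(x,t)$ is a period of $\partial_zg_1(x,t,\cdot)$, and so $\phi=0$.
\end{proof}

\subsection{Recovery from a single measurement}\label{sec:single}

\begin{proof}[Proof of Theorem \ref{thm:single}]
{\bf Step 1.} \emph{The input.} Let $\mathcal C$ be a countable subset of $C_c^\infty(\Sigma;\R)$ that is dense for the supremum norm. Let $(I_k,h_k)_{k\ge1}$ enumerate all pairs consisting of a nonempty open interval $I_k\subset(0,T)$ with rational endpoints and a function $h_k\in\mathcal C$. Choose nonempty open intervals $J_k\subset I_k$ such that
\[
|J_{k+1}|\le\tfrac13|J_k|,\qquad|J_k|\le2^{-k}\exp\big(-\|h_k\|_{C^k(\Gamma)}\big).
\]
The sets $A_k=J_k\setminus\bigcup_{i>k}J_i$ are pairwise disjoint, and $|A_k|\ge|J_k|/2>0$. Define
\[
f_*(x,t)=\sum_{k\ge1}\mathbf 1_{A_k}(t)h_k(x).
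\]
For integers $l\ge1$ and $k\ge i$ we have $|A_k|\,\|h_k\|_{C^i(\Gamma)}^l\le2^{-k}l!$. Hence $f_*\in L^l(0,T;C^i(\Gamma))$ for all $i$ and $l$, and assertion (2) follows from Proposition \ref{prop:exist}(2). By construction,
\begin{equation}\label{eq:everywhere}
\big|\{t\in I:f_*(t)=h\}\big|>0\quad\text{for all }h\in\mathcal C\text{ and all nonempty open }I\subset(0,T).
\end{equation}

{\bf Step 2.} \emph{Separating the profiles.} Write $u_j=v_j+a_*$, where $a_*=\delta\cE f_*$ and $v_j\in E_T$. Then $\phi=v_1-v_2\in E_T$, and by \eqref{eq:v},
\begin{equation}\label{eq:phi}
PW\phi=G(x,t,a_*),\qquad G(x,t,z):=\tilde g_1(x,t,v_1+z)-\tilde g_2(x,t,v_2+z).
\end{equation}
Fix $b\in\cN$, and put
\[
\Psi(t,a)=\int_\Omega G(x,t,a(x))\,b(x)\,dx.
\]
The functions $v_j$ are continuous in $t$ with values in $\cX$. By Lemma \ref{lem:nem}, $\Psi$ is therefore continuous on $((0,T)\setminus N)\times C(\overline\Omega)$ for some null set $N$.

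By assumption, $\partial_\nu\phi=\partial_\nu\Delta\phi=0$ on $\Sigma_T$. So \eqref{eq:identity} and \eqref{eq:phi} give $\Psi(t,a_*(t))=0$ for a.e. $t$. Let $h\in\mathcal C$. By \eqref{eq:everywhere}, the continuous function $t\mapsto\Psi(t,\delta\cE h)$ vanishes on a dense subset of $(0,T)\setminus N$, and hence on all of it. By the maximum principle, the functions $\delta\cE h$ with $h\in\mathcal C$ are uniformly dense in $\cN$. Consequently $\Psi(t,a)=0$ for all $t\notin N$ and $a\in\cN$. This is \eqref{eq:orth}.

{\bf Step 3.} \emph{Conclusion.} By \eqref{eq:major} and Corollary \ref{cor:density}, $G(x,t,\cdot)$ is constant for a.e. $(x,t)$. By \eqref{eq:phi}, the constant is $PW\phi(x,t)$. Adding $\gamma^{-2}\phi$, we obtain
\[
g_1(x,t,v_1+z)-g_2(x,t,v_2+z)=\cL\phi(x,t),\qquad z\in\K.
\]
Replacing $z$ by $z-v_2(x,t)$ gives \eqref{eq:gauge}. Step 4 of the preceding proof now applies without change.
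\end{proof}

\noindent{\bf Non-uniqueness for continuous inputs.} Let $f$ be a real input that is continuous on $\Gamma\times[0,T]$, and let $\eta=0$. If $f=0$, every potential produces the solution $u=0$. Suppose that $f\ne0$, and take $g_1=\gamma^{-2}z$. The solution is the continuous function $u_1=\cE f$, and $|u_1|\ge c>0$ on some ball $B\Subset\Omega_T$. Choose a nonzero real $\varphi\in C_c^\infty(B)$ with $|\varphi|<c$, and set
\[
u_2=u_1+\varphi,\qquad V=\frac{PW\varphi}{u_2}\ \text{ in }B,\qquad V=0\ \text{ outside }B.
\]
Then $V$ is continuous and compactly supported, and $V\ne0$ by the uniqueness part of Lemma \ref{lem:linear}. The function $u_2$ solves \eqref{eq:main} for $g_2=(\gamma^{-2}+V)z$, and it equals $u_1$ outside $B$. Hence $f$ does not distinguish $g_1$ from $g_2$.

\section{Conclusions}\label{sec:conclusions}

The elliptic factor $I-\gamma\Delta$ lets a boundary input act on the whole plate at once. This reduces the recovery of $g$ to a linearized elliptic problem at each fixed time. For this reason no waiting time, geometric condition or analyticity is needed, and different experiments can be interleaved in one input. The hyperbolic factor $W$ only limits the removal of the gauge, that is, the recovery of the initial data.

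The method requires $\gamma>0$, so it says nothing about the Euler--Bernoulli equation. It also requires $n\ge2$, since $\cN$ has dimension at most two when $n=1$. We have not obtained stability estimates for $g$, and we do not know whether $\partial_\nu u$ alone suffices in Theorem \ref{thm:single}. Finally, the optimality of $T_*$ has been shown here only for balls.

\begin{thebibliography}{99}

\bibitem{BLU} L. Busch, T. Liimatainen and G. Uhlmann, \emph{Density of products of solutions and the linearized Calder\'on problem in an analytic background}, arXiv:2610.19288.

\bibitem{DKSU} D. Dos Santos Ferreira, C. E. Kenig, J. Sj\"ostrand and G. Uhlmann, \emph{On the linearized local Calder\'on problem}, Math. Res. Lett. 16 (2009), 955--970.

\bibitem{FK} A. Feizmohammadi and Y. Kian, \emph{Global recovery of a time-dependent coefficient for the wave equation from a single measurement}, arXiv:2002.11598.

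\bibitem{FLYZ} S.-R. Fu, H. Liu, Y. Yu and T. Zheng, \emph{Inverse problems for nonlinear Kirchhoff plate equations with multiple unknown parameters}, arXiv:2608.07970.

\bibitem{JNS} D. Johansson, J. Nurminen and M. Salo, \emph{Inverse problems for semilinear elliptic equations with low regularity}, arXiv:2505.05278.

\bibitem{KLLY} Y. Kian, Z. Li, Y. Liu and M. Yamamoto, \emph{Unique determination of several coefficients in a fractional diffusion(-wave) equation by a single measurement}, arXiv:1907.02430.

\bibitem{KLL} Y. Kian, T. Liimatainen and Y.-H. Lin, \emph{On determining and breaking the gauge class in inverse problems for reaction-diffusion equations}, Forum Math. Sigma 12 (2024), e25.

\bibitem{KLWZ} Y. Kian, H. Liu, L.-L. Wang and G.-H. Zheng, \emph{Determination and reconstruction of a semilinear term from point measurements}, arXiv:2411.09922.

\bibitem{Kom} V. Komornik, \emph{Exact Controllability and Stabilization. The Multiplier Method}, Masson and Wiley, 1994.

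\bibitem{LLT} I. Lasiecka, J.-L. Lions and R. Triggiani, \emph{Non homogeneous boundary value problems for second order hyperbolic operators}, J. Math. Pures Appl. 65 (1986), 149--192.

\bibitem{LT} I. Lasiecka and R. Triggiani, \emph{Exact controllability and uniform stabilization of Kirchoff plates with boundary control only on $\Delta w|_\Sigma$ and homogeneous boundary displacement}, J. Differential Equations 93 (1991), 62--101.

\bibitem{LRS} M. M. Lavrent'ev, V. G. Romanov and S. P. Shishatskii, \emph{Ill-Posed Problems of Mathematical Physics and Analysis}, Amer. Math. Soc., 1986.

\bibitem{LLL} Y.-H. Lin, H. Liu and X. Liu, \emph{Determining a nonlinear hyperbolic system with unknown sources and nonlinearity}, J. Lond. Math. Soc. 109 (2024); arXiv:2107.10219.

\bibitem{Lu} X. Lu, \emph{Inverse problems for nonlinear Helmholtz Schr\"odinger equations and time-harmonic Maxwell's equations with partial data}, arXiv:2206.15006.

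\bibitem{Mar} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser, 1986.

\bibitem{OP} A. Osses and B. Palacios, \emph{Potential recovery for Reissner--Mindlin and Kirchhoff--Love plate models using global Carleman estimates}, Inverse Problems 29 (2013), 075009.

\bibitem{QFX} D. Qiu, S.-R. Fu and X. Xu, \emph{Determination of a spatially varying viscosity coefficient in the Kelvin--Voigt equation}, arXiv:2612.04088.

\bibitem{Sim} B. Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. 150 (1999), 1029--1057.

\bibitem{SU} J. Sj\"ostrand and G. Uhlmann, \emph{Local analytic regularity in the linearized Calder\'on problem}, Anal. PDE 9 (2016), 515--544.

\bibitem{Sun} Z. Sun, \emph{An inverse boundary-value problem for semilinear elliptic equations}, Electron. J. Differential Equations 2010, No. 37.

\bibitem{YY} G. Yuan and M. Yamamoto, \emph{Lipschitz stability in inverse problems for a Kirchhoff plate equation}, Asymptot. Anal. 53 (2007), 29--60.

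\bibitem{ZZ} X. Zhang and E. Zuazua, \emph{A sharp observability inequality for Kirchhoff plate systems with potentials}, Comput. Appl. Math. 25 (2006), 353--373.

\bibitem{Random} \emph{Inverse problems with a single random measurement}, preprint, arXiv:2612.13517.

\end{thebibliography}

\end{document}
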